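\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\md}{mdeg}
\def\k{\mathrm{k}}
\def\h{\widetilde{H}}

\begin{document}

\title{Complementary syzygies of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faridi asked whether every multidegree in step $a+b$ of a minimal monomial resolution splits into lattice complements occurring in steps $a$ and $b$. We prove this when $\max\{a,b\}$ exceeds the linearity defect, and when the multidegree involves at most $a+b+2$ variables. For arbitrary monomial ideals we do not settle the question, but we prove the statement up to an explicit error in one of the two steps.
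\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $I$ be a nonzero proper monomial ideal in a polynomial ring $S=\k[x_1,\ldots,x_n]$ over a field $\k$. The multidegrees of the $i$th syzygies of $S/I$ form the set
$$B_i=B_i(I)=\{u \mid u \text{ is a monomial and } \beta_{i,u}(S/I)\neq 0\}.$$
They belong to the lcm lattice of $I$, and Gasharov, Peeva and Welker \cite{GPW} showed that they are detected by the homology of its lower intervals. Two divisors $u,v$ of a monomial $m$ are called {\it complements in $m$} if
$$\lcm(u,v)=m \quad\text{and}\quad \gcd(u,v)\notin I.$$
For elements of the lcm lattice, this is the usual notion of complements in the interval $[1,m]$. By results of Baclawski \cite{Ba} and of Bj\"orner and Walker \cite{BW}, every element of this interval has a complement when $m$ is the multidegree of a syzygy. Faridi \cite[Question 1.1]{F} asked whether complements can be found among the syzygies, in prescribed homological degrees.

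\begin{quest}\label{quest}
Let $a,b\ge 1$ and $m\in B_{a+b}$. Are there $u\in B_a$ and $v\in B_b$ that are complements in $m$?
\end{quest}

The original formulation has $I$ squarefree and $m=x_1\cdots x_n$. It is equivalent to the one above by polarization and restriction. Faridi \cite{F} gave a positive answer for facet ideals of simplicial forests. Faridi and Shahada \cite{FS} did so when $m$ lies in the linear strand, that is, when $\deg m=a+b+d-1$, where $d$ is the least degree of a generator of $I$. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved that there are always $u\in B_a$ and $v\in B_b$ with $\lcm(u,v)=m$. This settled the subadditivity problem for monomial ideals, which had motivated the question, but it leaves the condition on $\gcd(u,v)$ open.

We do not answer Question \ref{quest} in full. We answer it for several classes of ideals, and we prove two approximate forms of it for every monomial ideal.

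Our first result is a topological criterion. For $\sigma\subseteq[n]$ write $x_\sigma=\prod_{i\in\sigma}x_i$. The lower Koszul simplicial complex of $I$ at $m$ is
$$\Gamma_m=\{\sigma\subseteq\supp m \mid x_\sigma\cdot m/x_{\supp m}\notin I\}.$$
If $I$ is squarefree and $m=x_1\cdots x_n$, it is the Stanley--Reisner complex of $I$. One has $m\in B_i$ exactly when $\Gamma_m$ has nonzero reduced homology over $\k$ in dimension $|\supp m|-i-1$.

\begin{thm}\label{thm_cycle}
Let $a,b\ge1$ and $m\in B_{a+b}$. Assume that $\Gamma_m$ has a non-bounding cycle of dimension $|\supp m|-a-b-1$ that misses at least $\min\{a,b\}$ elements of $\supp m$. Then there are complements $u\in B_a$ and $v\in B_b$ in $m$.
\end{thm}

The next result has numerical hypotheses. We write $\ld I$ for the linearity defect of $I$ in the sense of Herzog and Iyengar \cite{HI}. It is zero exactly when $I$ is componentwise linear \cite{R}.

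\begin{thm}\label{thm_exact}
Let $a,b\ge 1$ and $m\in B_{a+b}$. There are complements $u\in B_a$ and $v\in B_b$ in $m$ in each of the following cases:
\begin{enumerate}
\item $\max\{a,b\}>\ld I$;
\item $|\supp m|\le a+b+2$.
\end{enumerate}
\end{thm}

Thus, for any monomial ideal, the answer is positive in all homological degrees above $2\ld I$ and in the degrees $n-2$, $n-1$ and $n$. For two classes of ideals we obtain a complete answer, with any number of parts.

\begin{cor}\label{cor_classes}
Assume that $I$ is componentwise linear or that $\reg I\le 3$. Let $a_1,\ldots,a_r\ge1$ and $m\in B_{a_1+\cdots+a_r}$. Then there are $u_i\in B_{a_i}$ such that $m=\lcm(u_1,\ldots,u_r)$ and
\begin{equation}\label{eq_indep}
\gcd\big(u_i,\lcm(u_{i+1},\ldots,u_r)\big)\notin I\quad\text{for } i=1,\ldots,r-1.
\end{equation}
\end{cor}

For arbitrary ideals, one homological degree can be prescribed exactly, and the other can be approached from either side. For $m\in B_{a+b}$, let
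$$\rho=\deg m-(a+b+d-1)$$
be its distance from the linear strand, so that $0\le\rho\le\reg I-d$. Let $\tau\le a+b$ be the least number of generators of $I$ whose lcm is $m$.

\begin{thm}\label{thm_general}
Let $I$ be an arbitrary monomial ideal, $a,b\ge1$ and $m\in B_{a+b}$.
\begin{enumerate}
\item There are complements $u\in B_a$ and $v\in B_j$ in $m$ with $b\le j\le b+\rho$. One may take for $u$ any divisor of $m$ that is minimal in $B_a$ under divisibility.
\item There are complements $u\in B_a$ and $v\in B_j$ in $m$ with $\max\{1,\tau-a\}\le j\le b$.
\end{enumerate}
\end{thm}

The case $\rho=0$ is the theorem of Faridi and Shahada. We also deduce that the gcd condition alone can always be met in exactly the prescribed degrees, just as the lcm condition alone can by \cite{ABHMW}.

\begin{cor}\label{cor_gcd}
Let $I$ be an arbitrary monomial ideal and let $a_1,\ldots,a_r\ge 1$ satisfy $a_1+\cdots+a_r\le\pd S/I$. Then there are $u_i\in B_{a_i}$ for which \eqref{eq_indep} holds.
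\end{cor}

\begin{exam}
Let
$$I=(x_1y_1,\ x_2y_2,\ x_3y_3,\ x_1x_2x_3,\ y_1y_2y_3)$$
and let $m$ be the product of the six variables. The complex $\Gamma_m$ is an annulus, so $m\in B_4$. Since $\rho=1$, this multidegree is outside the linear strand. The boundary circle on $x_1,x_2,x_3$ misses three vertices, so Theorem \ref{thm_cycle} applies. For $a=b=2$, we may take $u=x_1x_2x_3y_1$ and $v=x_2y_1y_2y_3$.
\end{exam}

The proofs rest on the following three steps.
\begin{enumerate}
\item To each monomial $u$ we attach, in Lemma \ref{lem_product}, a free resolution of $S/I$ whose basis elements in multidegree $m$ all involve a complement of $u$. This is an algebraic counterpart of the complementation argument in \cite{BW}. It is built with Herzog's generalization of the Taylor complex \cite{H}.
\item We show that one of these complements has homological degree at least $b$. This follows either from the minimality of $u$ or, in Lemma \ref{lem_linear}, from the linear part of the resolution.
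\item In Lemma \ref{lem_lower}, a vanishing of Koszul homology lets us lower the homological degree of a complement one step at a time.
\end{enumerate}

Section \ref{sec_pre} collects the facts we need about multigraded resolutions and simplicial complexes. Section \ref{sec_general} treats arbitrary monomial ideals and contains the proofs of Theorem \ref{thm_general} and Corollary \ref{cor_gcd}. The exact results are proved in Section \ref{sec_exact}.

\section{Preliminaries}\label{sec_pre}

Throughout the paper, $F$ is the minimal multigraded free resolution of $S/I$. Multidegrees are written as monomials. Every multigraded free complex comes with a fixed homogeneous basis, and $\md e$ and $|e|$ denote the multidegree and the homological degree of a basis element $e$. Simplicial homology has coefficients in $\k$. For background we refer to \cite{MS}.

\subsection{Multigraded Betti numbers}
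Let $G$ be a multigraded free complex. Its differential has the form
$$\partial e=\sum_{e'}c_{e,e'}\,\frac{\md e}{\md e'}\,e',\qquad c_{e,e'}\in\k,$$
where $c_{e,e'}=0$ unless $\md e'$ divides $\md e$. We write $G_{\langle w\rangle}$ for the component of $G$ in multidegree $w$. It is identified with the complex of vector spaces with basis $\{e\mid \md e \text{ divides } w\}$ and matrix $(c_{e,e'})$. In particular, $F_{\langle w\rangle}$ is exact if $w\in I$, and it is a single copy of $\k$ in homological degree $0$ if $w\notin I$.

\begin{lem}\label{lem_basic}
Let $i\ge1$ and $u\in B_i$.
\begin{enumerate}
\item The monomial $u$ is the lcm of $i$ generators of $I$.
\item Some proper divisor of $u$ lies in $B_{i-1}$. Hence $\deg u\ge d+i-1$.
\item If $u$ is minimal in $B_i$, then no divisor of $u$ lies in $B_l$ with $l>i$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement comes from the Taylor resolution. The second holds because $F$ is minimal and its basis elements of positive homological degree have nonzero differential. The third follows by applying the second repeatedly.
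\end{proof}

\subsection{Products of multigraded complexes}
We recall a construction of Herzog \cite{H}. For multigraded free complexes $G$ and $H$, the complex $G*H$ has basis elements $e*f$, of homological degree $|e|+|f|$ and multidegree $\lcm(\md e,\md f)$. Its differential is $\partial=\partial'+\partial''$, where
\begin{align*}
\partial'(e*f)&=\sum_{e'}c_{e,e'}\,\frac{\md(e*f)}{\md(e'*f)}\,e'*f,\\
\partial''(e*f)&=(-1)^{|e|}\sum_{f'}c_{f,f'}\,\frac{\md(e*f)}{\md(e*f')}\,e*f'.
\end{align*}
The maps $\partial'$ and $\partial''$ have square zero and anticommute. An lcm divides $w$ exactly when both of its arguments do, so
\begin{equation}\label{eq_strand}
(G*H)_{\langle w\rangle}\cong G_{\langle w\rangle}\otimes_\k H_{\langle w\rangle}.
\end{equation}

For a monomial $u$, let $F_{\le u}$ be spanned by the basis elements $e$ of $F$ such that $\md e$ divides $u$. Let $F^{u}$ be spanned by the basis elements $f$ such that $\gcd(u,\md f)\notin I$. Both conditions pass to divisors, so these are subcomplexes of $F$.

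\begin{lem}\label{lem_product}
The complex $F*F$ is a free resolution of $S/I$. So is $F_{\le u}*F^{u}$, for every monomial $u$.
\end{lem}
\begin{proof}
Both complexes have $S$ in homological degree $0$. It is therefore enough to show that their components in multidegree $w$ have the same homology as $F_{\langle w\rangle}$. For $F*F$ this follows from \eqref{eq_strand} and the K\"unneth formula.

For the second complex, put $g=\gcd(u,w)$, so that $(F_{\le u})_{\langle w\rangle}\cong F_{\langle g\rangle}$. If $g\in I$, then $w\in I$ and $F_{\langle g\rangle}$ is exact, so the tensor product in \eqref{eq_strand} is exact. If $g\notin I$, then $F_{\langle g\rangle}=\k$. In this case every divisor $v$ of $w$ has $\gcd(u,v)\notin I$, so $(F^u)_{\langle w\rangle}=F_{\langle w\rangle}$, and the tensor product is $F_{\langle w\rangle}$.
\end{proof}

\subsection{The linear part of a resolution}
Let $G$ be any multigraded free resolution of $S/I$. Write its differential as $\partial=\sum_w w\,\partial_w$, where $w$ runs over the monomials and each $\partial_w$ is a matrix over $\k$. Then $\partial_1$ is the differential of $G\otimes_S\k$, and $\partial_{x_i}$ anticommutes with it. Hence $\partial_{x_i}$ induces maps
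$$\delta_i:\Tor^S_l(S/I,\k)_m\longrightarrow\Tor^S_{l-1}(S/I,\k)_{m/x_i}.$$
They do not depend on $G$, because they are the connecting homomorphisms of the exact sequence
$$0\to\k\xrightarrow{\ x_i\ }S/(x_i^2,\ x_j\mid j\neq i)\to\k\to0.$$

For $G=F$ we have $\partial_1=0$ and $\delta_i=\partial_{x_i}$. The quadratic terms of $\partial^2=0$ then give $\delta_i^2=0$ and $\delta_i\delta_j=-\delta_j\delta_i$. For $Q\subseteq[n]$, we write $\delta_Q$ for the product of the $\delta_i$ with $i\in Q$, which is well defined up to sign.

The {\it linear part} of a minimal resolution has the same modules and the differential $\sum_i x_i\partial_{x_i}$. The {\it linearity defect} $\ld I$ is the largest homological degree in which the linear part of the minimal resolution of $I$ has nonzero homology.

\begin{lem}\label{lem_ld}
Let $\xi$ be a nonzero element of $\Tor^S_l(S/I,\k)$ with $l\ge\ld I+2$. Then $\delta_i\xi\ne0$ for some $i$.
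\end{lem}
\begin{proof}
View $\xi$ as a $\k$-linear combination of basis elements of $F_l$. If all $\delta_i\xi$ vanish, then $\xi$ is a cycle of the linear part. It is not a boundary, as all boundaries lie in $(x_1,\ldots,x_n)F_l$. Since $F_l$ sits in homological degree $l-1$ of the resolution of $I$, we get $\ld I\ge l-1$, a contradiction.
\end{proof}

\subsection{Simplicial complexes}
Let $\Gamma$ be a simplicial complex on $[n]$, where not every element of $[n]$ has to be a vertex. We write $I_\Gamma$ for its Stanley--Reisner ideal, $\Gamma|_W$ for its restriction to $W\subseteq[n]$, and $\lk c$ for the link of a vertex $c$. We use Hochster's formula \cite{Ho}, together with the description of the linear part given by Katth\"an \cite{K}.

\begin{thm}\label{thm_Hochster}
For $W\subseteq[n]$ there are isomorphisms
$$\Tor_l^S(S/I_\Gamma,\k)_{x_W}\cong\h^{|W|-l-1}(\Gamma|_W).$$
Under these, $\delta_i$ for $i\in W$ is, up to sign, the restriction map from the cohomology of $\Gamma|_W$ to that of $\Gamma|_{W\setminus\{i\}}$.
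\end{thm}

The next lemma reduces Question \ref{quest} to the complex $\Gamma_m$ without adding variables.

\begin{lem}\label{lem_squarefree}
Let $m\in B_{a+b}(I)$ and $V=\supp m$. Let $J\subseteq\k[x_i\mid i\in V]$ be the Stanley--Reisner ideal of $\Gamma_m$. Then $x_V\in B_{a+b}(J)$. If $B_a(J)$ and $B_b(J)$ contain a pair of complements in $x_V$, then $B_a(I)$ and $B_b(I)$ contain a pair of complements in $m$.
\end{lem}
\begin{proof}
Put $m'=m/x_V$. For a divisor $v$ of $m$, let $\bar v$ be the product of those $x_i$, $i\in V$, that have the same exponent in $v$ as in $m$. For $\sigma\subseteq V$,
\begin{equation}\label{eq_bar}
v\text{ divides }m'x_\sigma\iff \bar v\text{ divides }x_\sigma.
\end{equation}
Let $G$ be the complex over $\k[x_i\mid i\in V]$ obtained from $F_{\le m}$ by keeping the scalars $c_{e,e'}$ and replacing each multidegree $v$ by $\bar v$. By \eqref{eq_bar}, $G_{\langle w\rangle}\cong F_{\langle m'x_\sigma\rangle}$ for $\sigma=\supp w$. Hence $G$ is a free resolution of the quotient by $J$.

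Only $v=m$ has $\bar v=x_V$, so the differential of $G\otimes\k$ vanishes in multidegree $x_V$. This gives $x_V\in B_{a+b}(J)$. Also, every element of $B_i(J)$ has the form $\bar v$ for a divisor $v$ of $m$ in $B_i(I)$.

Suppose that $\bar u$ and $\bar v$ are complements in $x_V$, and write $\gcd(\bar u,\bar v)=x_\sigma$ with $\sigma\in\Gamma_m$. Then $\lcm(u,v)=m$. By \eqref{eq_bar}, $\gcd(u,v)$ divides $m'x_\sigma$, which is not in $I$.
\end{proof}

\section{Complements for arbitrary monomial ideals}\label{sec_general}

In this section we prove Theorem \ref{thm_general}. We use the following notation:
\begin{enumerate}
\item $\deg_i w$ is the exponent of $x_i$ in a monomial $w$.
\item $Q(u,m)=\{i\mid\deg_iu<\deg_im\}$ for a divisor $u$ of $m$.
\item $S_Q=S/(x_i\mid i\in Q)$ for $Q\subseteq[n]$.
\end{enumerate}
A divisor $v$ of $m$ satisfies $\lcm(u,v)=m$ if and only if $\deg_iv=\deg_im$ for all $i\in Q(u,m)$.

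\begin{lem}\label{lem_Koszul}
Assume that $\lcm(u,v)=m$, and put $Q=Q(u,m)$. If $j>|Q|$ or $\gcd(u,v)\in I$, then $H_j(F\otimes_SS_Q)$ vanishes in multidegree $v$.
\end{lem}
\begin{proof}
This module is $\Tor_j^S(S/I,S_Q)$, the $j$th Koszul homology of $S/I$ on the variables $x_i$, $i\in Q$. It is zero for $j>|Q|$. In multidegree $v$, the Koszul complex is the sum of the spaces $(S/I)_{v/x_A}$ with $A\subseteq Q$. For $i\in Q$ we have $\deg_iu<\deg_im=\deg_iv$, so $\gcd(u,v)$ divides each $v/x_A$. If $\gcd(u,v)\in I$, all these spaces are zero.
\end{proof}

The following two lemmas are the main tools of the section.

\begin{lem}\label{lem_lower}
Assume that $\lcm(u,v)=m$ and $v\in B_j$. If $j>|Q(u,m)|$ or $\gcd(u,v)\in I$, then $v$ has a divisor $v'\in B_{j-1}$ with $\lcm(u,v')=m$. Moreover, if $v$ is a complement of $u$ in $m$, then so is $v'$.
\end{lem}
\begin{proof}
Put $Q=Q(u,m)$, and let $f$ be a basis element of $F_j$ of multidegree $v$. Since $F$ is minimal, the image of $f$ in $F\otimes_SS_Q$ is not a boundary. By Lemma \ref{lem_Koszul}, it is not a cycle. Hence $\partial f$ involves a basis element of some multidegree $v'$ such that no $x_i$ with $i\in Q$ divides $v/v'$. Then $v'\in B_{j-1}$ and $\lcm(u,v')=m$. The last statement holds because $\gcd(u,v')$ divides $\gcd(u,v)$.
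\end{proof}

Apart from the condition $u\ne m$, the second lemma is the theorem of \cite{ABHMW} quoted in the introduction. We need that condition, so we include a proof.

\begin{lem}\label{lem_span}
Let $a,b\ge1$ and $m\in B_{a+b}$. There are $u\in B_a$ and $v\in B_b$ such that $u\neq m$ and $\lcm(u,v)=m$.
\end{lem}
\begin{proof}
Let $T$ be the component of $(F*F)\otimes_S\k$ in multidegree $m$. It is a double complex. Its piece $T_{i,j}$ has a basis formed by the elements $e*f$ with $|e|=i$, $|f|=j$ and $\lcm(\md e,\md f)=m$.

\vskip0.5em \noindent {\bf Step 1.} For $i\ge1$, the complex $(T_{i,\bullet},\partial'')$ is exact. Indeed, it is a direct sum over the basis elements $e$ of $F_i$ whose multidegree $u$ divides $m$. Up to sign, the summand of $e$ is the component of $F\otimes_SS_{Q(u,m)}$ in multidegree $m$. Since $\gcd(u,m)=u\in I$, it is exact by Lemma \ref{lem_Koszul}.

\vskip0.5em \noindent {\bf Step 2.} For each $i$ with $a\le i\le a+b$, there is $z_i\in T_{i,a+b-i}$ that satisfies $\partial'z_i=\partial''z_i=0$ and is not a boundary of $T$.

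By Lemma \ref{lem_product}, the map $F\to F*F$, $e\mapsto e*1$, is a comparison map of resolutions of $S/I$. It therefore induces an isomorphism on $\Tor^S(S/I,\k)$. So we may take $z_{a+b}=e*1$, where $e$ is a basis element of $F_{a+b}$ of multidegree $m$.

Given $z_i$ with $i>a$, Step 1 gives $y\in T_{i,a+b-i+1}$ with $\partial''y=z_i$. Put
$$z_{i-1}=z_i-\partial y=-\partial'y.$$
Then $\partial'z_{i-1}=0$ and $\partial''z_{i-1}=\partial'\partial''y=\partial'z_i=0$. As $z_{i-1}$ is homologous to $z_i$, it is not a boundary.

\vskip0.5em \noindent {\bf Step 3.} The element $z_a\in T_{a,b}$ is nonzero and lies in the image of $\partial'$. Let $e*f$ be a basis element occurring in it. By the minimality of $F$, $\md e$ is a proper divisor of $m$. Thus $u=\md e$ and $v=\md f$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
(1) By Lemma \ref{lem_basic}(2), $m$ has a divisor in $B_a$. Let $u$ be a divisor of $m$ that is minimal in $B_a$. Since $F_{\le u}*F^u$ resolves $S/I$, it has a basis element $e*f$ of homological degree $a+b$ and multidegree $m$. Then $\md f$ is a complement of $u$ in $m$. Lemma \ref{lem_basic}(3) gives $|e|\le a$, so $|f|\ge b$.

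Let $j\ge b$ be least such that $B_j$ contains a complement of $u$ in $m$. By Lemma \ref{lem_lower}, we have $j\le\max\{b,|Q(u,m)|\}$. Finally, Lemma \ref{lem_basic}(2) gives
$$|Q(u,m)|\le\deg m-\deg u\le\deg m-(d+a-1)=b+\rho.$$

(2) Take $u$ as in Lemma \ref{lem_span}. Let $j\le b$ be least such that some $v\in B_j$ satisfies $\lcm(u,v)=m$. By Lemma \ref{lem_lower}, $\gcd(u,v)\notin I$. Since $u\ne m$, we have $v\neq1$, so $j\ge1$. By Lemma \ref{lem_basic}(1), $m$ is the lcm of $a+j$ generators of $I$, so $j\ge\tau-a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gcd}]
We show by induction on $r$ that every $m\in B_l$ with $l\ge a_1+\cdots+a_r$ has divisors $u_i\in B_{a_i}$ satisfying \eqref{eq_indep}. For $r=1$, apply Lemma \ref{lem_basic}(2) repeatedly. For $r>1$, Theorem \ref{thm_general}(1) gives complements $u_1\in B_{a_1}$ and $v\in B_j$ in $m$ with $j\ge l-a_1$. The induction hypothesis gives divisors $u_2,\ldots,u_r$ of $v$. Their lcm divides $v$, so \eqref{eq_indep} also holds for $i=1$.
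\end{proof}

\begin{exam}
When $u$ is fixed, the error term in Theorem \ref{thm_general}(1) cannot be dropped. The following example is from \cite[Section 3]{F}. Let $I=(x_1x_2,x_2x_3,x_3x_4,x_4x_5)$ and $m=x_1\cdots x_5\in B_3$. Take $a=2$ and $b=1$, so that $\rho=1$. The monomial $u=x_2x_3x_4$ is minimal in $B_2$. Its only complement in the lcm lattice is $x_1x_2x_4x_5$, which occurs only in homological degree $2=b+\rho$.
\end{exam}

\section{Complements in prescribed homological degrees}\label{sec_exact}

In this section we prove Theorems \ref{thm_cycle} and \ref{thm_exact}. The key point is that a chain of linear syzygies removes the error term, even if it does not end at a minimal element of $B_a$.

\begin{lem}\label{lem_linear}
Let $\xi\in\Tor_{a+b}^S(S/I,\k)_m$. Assume that $\delta_Q\xi\ne0$ for a set $Q\subseteq[n]$ with $|Q|=b$. Then $u=m/x_Q$ lies in $B_a$, and $B_b$ contains a complement of $u$ in $m$.
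\end{lem}
\begin{proof}
The element $\delta_Q\xi$ shows that $u\in B_a$. Note that $Q(u,m)=Q$.

\vskip0.5em \noindent {\bf Step 1.} Some $B_j$ with $j\ge b$ contains a complement of $u$ in $m$. Assume the contrary. We compute $\delta_Q\xi$ in the resolution $G=F_{\le u}*F^u$ of Lemma \ref{lem_product}. Represent $\xi$ by a cycle $z_0$ of $G\otimes_S\k$ of multidegree $m$. If $e*f$ occurs in $z_0$, then $\md f$ is a complement of $u$ in $m$, and so $|f|<b$.

Write $Q=\{i_1,\ldots,i_b\}$ and put $z_t=\partial_{x_{i_t}}z_{t-1}$. We claim that every $e*f$ occurring in $z_t$ has $|f|<b-t$. Let $i=i_t$, and let $e*f$ occur in $z_{t-1}$. Its multidegree is $m/(x_{i_1}\cdots x_{i_{t-1}})$, so
$$\deg_i\md(e*f)=\deg_im>\deg_iu\ge\deg_i\md e.$$
Hence $\deg_i\md f=\deg_im$. It follows that every term $e'*f$ of $\partial'(e*f)$ has the same exponent of $x_i$ as $e*f$. Therefore $\partial'$ contributes nothing to $\partial_{x_i}(e*f)$. All terms of $\partial_{x_i}(e*f)$ thus have the form $e*f'$ with $|f'|=|f|-1$, and the claim follows by induction on $t$.

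For $t=b$ the claim says that $z_b=0$. But $z_b$ represents $\pm\delta_Q\xi\neq0$, a contradiction.

\vskip0.5em \noindent {\bf Step 2.} Let $j\ge b$ be least such that $B_j$ contains a complement of $u$ in $m$. If $j>b=|Q(u,m)|$, Lemma \ref{lem_lower} gives a complement in $B_{j-1}$. Hence $j=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cycle}]
By Lemma \ref{lem_squarefree}, we may assume that $I=I_\Gamma$, $m=x_1\cdots x_n$ and $\Gamma_m=\Gamma$. By symmetry, we may assume that $b\le a$. Let $z$ be the given cycle, and let $Q$ be a set of $b$ elements that it misses. Since $z$ is not a boundary, there is $\xi\in\h^{n-a-b-1}(\Gamma)$ with $\xi(z)\ne0$. As $z$ lies in $\Gamma|_{[n]\setminus Q}$, the restriction of $\xi$ to this subcomplex is nonzero. By Theorem \ref{thm_Hochster}, $\delta_Q\xi\ne0$, and Lemma \ref{lem_linear} applies.
\end{proof}

\begin{cor}
Let $a,b\ge 1$, $m\in B_{a+b}$ and $p=|\supp m|-a-b-1$. Question \ref{quest} has a positive answer for $m$ in each of the following cases:
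\begin{enumerate}
\item $\Gamma_m$ has two vertex-disjoint non-bounding $p$-cycles;
\item $p\ge1$ and $\Gamma_m$ triangulates a closed $\k$-orientable manifold of dimension $2p$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $\Gamma=\Gamma_m$, and note that $|\supp m|\ge a+b\ge2\min\{a,b\}$. In the first case, one of the two cycles misses at least half of $\supp m$.

In the second case, split $\supp m$ into two sets $P$ and $Q$, each with at least $\min\{a,b\}$ elements. If $H^p(\Gamma)\to H^p(\Gamma|_P)$ is nonzero, then $\Gamma|_P$ contains a $p$-cycle that does not bound in $\Gamma$. Otherwise $H^p(\Gamma,\Gamma|_P)\to H^p(\Gamma)$ is onto. The complement of $\Gamma|_P$ in the manifold deformation retracts onto $\Gamma|_Q$. By Poincar\'e--Lefschetz duality, $H_p(\Gamma|_Q)$ then maps onto $H_p(\Gamma)\neq0$.

In both cases Theorem \ref{thm_cycle} applies.
\end{proof}

To handle long $1$-cycles, we produce syzygies from disconnected links.

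\begin{lem}\label{lem_link}
Let $I=I_\Gamma$, let $Q\subseteq[n]$, and let $c\notin Q$ be a vertex of $\Gamma$. If $(\lk c)|_Q$ has at least two connected components, then $x_Q$ or $x_cx_Q$ lies in $B_{|Q|-1}$.
\end{lem}
\begin{proof}
Consider the Koszul complex of $S/I$ on the variables $x_i$, $i\in Q$, in multidegree $x_cx_Q$. It has one basis element for each face $\sigma$ of $(\lk c)|_Q$, in homological degree $|Q|-|\sigma|$, and it is isomorphic to the reduced cochain complex of $(\lk c)|_Q$. Hence $H_{|Q|-1}(F\otimes_SS_Q)$ is nonzero in multidegree $x_cx_Q$. Only basis elements of $F$ of multidegree $x_Q$ or $x_cx_Q$ contribute to $F\otimes_SS_Q$ in this multidegree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
(1) We may assume that $a>\ld I$. Let $\xi$ be a nonzero element of $\Tor_{a+b}^S(S/I,\k)_m$. Lemma \ref{lem_ld} applies in the homological degrees $a+b,\ldots,a+1$. It gives indices $i_1,\ldots,i_b$ with $\delta_{i_b}\cdots\delta_{i_1}\xi\ne0$. These indices are distinct, because the $\delta_i$ anticommute and have square zero. Now apply Lemma \ref{lem_linear}.

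(2) By Lemma \ref{lem_squarefree}, we may assume that $I=I_\Gamma$ and $m=x_1\cdots x_n$. We may also assume that $a\le b$. We have $\h_p(\Gamma)\neq 0$ for $p=n-a-b-1\le1$. If $p=-1$, the empty face is a non-bounding cycle, and it misses all $n=a+b$ elements. If $p=0$, there is a non-bounding cycle on two vertices, and it misses $a+b-1\ge a$ elements. Theorem \ref{thm_cycle} covers both cases.

Thus let $p=1$, so that $n=a+b+2$. The classes of the cycles of the graph of $\Gamma$ span $\h_1(\Gamma)$. Let $C=(c_1,\ldots,c_\ell)$ be a shortest cycle of this graph whose class is nonzero.

\vskip0.5em \noindent {\bf Step 1.} Reduction to the case of a long cycle. If $C$ misses at least $a$ elements of $[n]$, Theorem \ref{thm_cycle} applies. So we may assume that it misses at most $a-1$ elements. Then $\ell\ge b+3\ge4$. The cycle $C$ has no chord, since a chord would write it as a sum of two shorter cycles.

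\vskip0.5em \noindent {\bf Step 2.} Choice of a partition. Let $A_1$ be the set of common neighbors of $c_1$ and $c_2$, and let $A_2$ be the set of common neighbors of $c_3$ and $c_4$. Since $C$ is chordless and $\ell\ge4$, both sets lie outside $C$. So each has at most $a-1$ elements.

These sets are disjoint. Indeed, if $y\in A_1\cap A_2$, then $C$ is the sum of the cycles
$$(y,c_1,c_2),\quad (y,c_2,c_3),\quad (y,c_3,c_4),\quad (y,c_4,\ldots,c_\ell,c_1).$$
All of them are shorter than $C$, which contradicts the choice of $C$.

Hence there is a partition $[n]=P\sqcup Q$ with $|P|=a+1$ and $|Q|=b+1$ such that
$$\{c_2,c_4\}\cup A_1\subseteq P\quad\text{and}\quad\{c_1,c_3\}\cup A_2\subseteq Q.$$

\vskip0.5em \noindent {\bf Step 3.} Construction of the complements. The complex $(\lk c_2)|_Q$ contains the vertices $c_1$ and $c_3$. The vertex $c_1$ is isolated in it, because $A_1\cap Q=\emptyset$. In the same way, $(\lk c_3)|_P$ contains $c_2$ and the isolated vertex $c_4$. By Lemma \ref{lem_link}, there are
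$$u\in B_a\cap\{x_P,\ x_{c_3}x_P\}\quad\text{and}\quad v\in B_b\cap\{x_Q,\ x_{c_2}x_Q\}.$$
Then $\lcm(u,v)=m$, and $\gcd(u,v)$ divides $x_{c_2}x_{c_3}$. This monomial is not in $I$, since $\{c_2,c_3\}$ is an edge of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_classes}]
If $I$ is componentwise linear, then $\ld I=0$. If $\reg I\le3$, then every $m\in B_l$ has $|\supp m|\le\deg m\le l+2$. In both cases, Theorem \ref{thm_exact} answers Question \ref{quest} for all $a$, $b$ and $m$.

We now use induction on $r$, the case $r=1$ being trivial. For $r>1$, choose complements $u_1\in B_{a_1}$ and $v\in B_{a_2+\cdots+a_r}$ in $m$, and apply the induction hypothesis to $v$.
\end{proof}

We close with some remarks.

\begin{rem}
\begin{enumerate}
\item The sets $B_i$ may depend on the characteristic of $\k$, but all the proofs work over every field.
\item Theorem \ref{thm_general}(2) gives the exact answer when $a+b=\tau$. By Lemma \ref{lem_basic}(1), this is the lowest homological degree in which $m$ can occur.
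\item The two parts of Theorem \ref{thm_general} may use different monomials $u$, and we do not know how to interpolate between them.
\item A counterexample to Question \ref{quest}, if there is one, must have $a,b\le\ld I$ and $\tau<a+b\le|\supp m|-3$. Moreover, each non-bounding cycle of $\Gamma_m$ of dimension $|\supp m|-a-b-1$ must pass through more than half of $\supp m$.
\end{enumerate}
\end{rem}

\end{document}
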